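# Local superconformal algebras as derived contact algebras, and a geometric form of Nahm's bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahner, Raghavendran, Saberi and Williams attach to a superspace a dg Lie superalgebra Conf, and identify a quotient of its even part on flat space. We identify the whole algebra, on every curved superspace, in every dimension $d\ge3$ and with any amount of supersymmetry. It is the derived algebra of contact vector fields on the space of super light rays. We deduce an exact sequence for all component fields, and we decide in every case whether $H^1(\mathrm{Conf})$ is off shell, on shell, or finite-dimensional.

## 1. Introduction

### Setting

Let $V$ be a complex vector space of dimension $d\ge 3$ with a nondegenerate symmetric form, which we use to identify $V$ with $V^*$. Let $\Sigma\neq0$ be a direct sum of spin or half-spin modules, of dimension $k$. Let $\gamma:S^2\Sigma\to V$ be $\mathfrak{so}(V)$-equivariant and nondegenerate, meaning that $\gamma(s,\Sigma)=0$ implies $s=0$. The algebras $\mathfrak n=\Sigma\oplus V$ are the standard supertranslation algebras, chiral ones included. Put
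$$R=\operatorname{Sym}\Sigma^*=\mathbb C[\lambda],\qquad I=(\gamma^a(\lambda,\lambda)),$$
$$M=\operatorname{coker}\big(\Sigma\otimes R/I\to V\otimes R/I,\ \ s\mapsto\gamma(s,\lambda)\big).$$

Supermanifolds are holomorphic, or smooth with complex-valued functions. Signs follow total parity, and derivations are continuous. A *superspace* is a supermanifold $X$ of dimension $d|k$ with a distribution $D$ of rank $0|k$ and constant symbol $\mathfrak n$. That is, there are local *adapted coframes* $(E^a,\lambda^\alpha)$ in which the $E^a$ span $D^\perp$ and
$$\mathrm dE^a\equiv\gamma^a(\lambda,\lambda)\pmod{E}.$$
Flat superspace has $E=\mathrm dx+\gamma(\theta,\mathrm d\theta)$ and $\lambda=\mathrm d\theta$.

For any distribution $H$ on a supermanifold $Z$, put
$$A_H=\Omega_Z^\bullet/(H^\perp,\mathrm dH^\perp),\qquad \mathrm{Conf}(Z,H)=\big(\operatorname{Der}A_H,\ [\mathrm d,-]\big).$$
On a superspace, $A_D$ is locally $\mathcal O_X\otimes R/I$, and $\mathrm{Conf}(X,D)$ is the local superconformal algebra of [HRSW]. In the flat case we write $\mathrm{Conf}(\mathfrak n)$.

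### Previous results

The best general results I know are those of [HRSW], proved on flat superspace.

1. The even part of $\mathrm{Conf}(\mathfrak n)$, modulo an ideal, is quasi-isomorphic to the dg Lie algebra of $\operatorname{Aut}(\mathfrak n)$-structures. This gives a comparison map to conformal structures (§4.2 there).
2. As a complex, $\mathrm{Conf}(\mathfrak n)$ is the pure spinor superfield of $M$ (§2.3).
3. The component fields of total degree $m\le2$ in $(\lambda,\theta)$ are determined (§3.2). Higher ones are computed example by example.
4. $H^0$ is the Tanaka prolongation of $\mathfrak n$ (§3.1, using [AS, KST]).

Deformations have been studied one dimension at a time, through torsion constraints [H1, H2, HL] and Spencer cohomology [FS, CGNRS]. In particular, Howe [H2] showed that for $d=11$ constancy of the symbol implies the supergravity equations. Nahm's bounds [N] concern representations and assume a bound on spin.

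Without supersymmetry, Kapranov [K], building on LeBrun [L], defined the derived conformal algebra as the derived sections of contact vector fields on the space of null geodesics. He also suggested that there should be analogues for superspaces. The link between super light rays and supergravity constraints goes back to Manin [Ma] and Witten [Wi].

### New results

The bundle $D^\perp$ has a conformal structure (§2). Let $\pi:F\to X$ be its bundle of null lines, with fibre the quadric $Q\subset\mathbb PV$. In the smooth case, functions on $F$ are taken holomorphic along the fibres. The tautological one-form defines a distribution $\mathcal H$ of corank one on $F$. Put
$$\mathcal K=\{\zeta\in\mathcal H:[\zeta,\mathcal H]\subset\mathcal H\},\qquad \mathfrak{cont}=\{\zeta\in T_F:[\zeta,\mathcal H]\subset\mathcal H\}/\mathcal K .$$
We will see that $\mathcal K$ is a foliation of rank $1|\frac k2$. Its leaves are the super light rays. In the holomorphic case its local leaf spaces are contact supermanifolds of dimension $2d-3\,|\,\frac k2$, and $\mathfrak{cont}$ is the inverse image of their sheaf of contact vector fields. Derived images of dg Lie superalgebras are formed by the Thom–Sullivan construction, as in [K, §2].

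**Theorem A.** *On every superspace there are quasi-isomorphisms of sheaves of dg Lie superalgebras*
$$\mathrm{Conf}(X,D)\xleftarrow{\ \sim\ }\mathcal G\xrightarrow{\ \sim\ }R\pi_*\mathrm{Conf}(F,\mathcal H).$$
*If $X$ is holomorphic, then $\mathrm{Conf}(F,\mathcal H)\simeq\mathfrak{cont}$, and so*
$$\mathrm{Conf}(X,D)\simeq R\pi_*\,\mathfrak{cont}.$$

Suppose the super light rays are the fibres of a topologically locally trivial submersion $F\to\mathbb A$ with contractible fibres, as on flat space. Then the theorem gives $R\Gamma(X,\mathrm{Conf})\simeq R\Gamma(\mathbb A,\mathfrak{cont}_{\mathbb A})$.

Compared with result 1, Theorem A keeps the odd part, divides by no ideal, and allows curvature. Restricting even contact fields to the body of $F$ gives a comparison map to Kapranov's algebra on every curved holomorphic superspace.

Next, let $\mathcal S\subset\Sigma\otimes\mathcal O_Q$ be the bundle whose fibre at $[u]$ is the kernel of Clifford multiplication by $u$. Let $\xi=\mathcal S^\perp\subset\Sigma^*\otimes\mathcal O_Q$. The component fields of cohomological degree $i$ and total degree $m$ take values in $\mu^i_m=\operatorname{Tor}^R_{m-i}(M,\mathbb C)_m$.

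**Theorem B.** *For all $i$ and $m$ there is an exact sequence, with cohomology taken on $Q$:*
$$H^{i-2}(\wedge^{m-2}\xi(2))\to H^i(\wedge^m\xi(1))\to\mu^i_m\to H^{i-1}(\wedge^{m-2}\xi(2))\to H^{i+1}(\wedge^m\xi(1)).$$
*In particular $\mu^i_m=0$ if $i\ge d$ or $m>\frac k2+2$.*

Finally, let $\mathbb D=\mathbb C[\partial/\partial x]$, and let $\mathcal F$ be $C^\infty(\mathbb R^d)$ or $\mathbb C[[x]]$. In §4 we define a finitely generated $\mathbb D$-module $\mathsf W$ such that, with coefficients in $\mathcal F$,
$$H^1(\mathrm{Conf}(\mathfrak n))=\operatorname{Hom}_{\mathbb D}(\mathsf W,\mathcal F).$$
Away from $0$, the support of $\mathsf W$ is the set of momenta of nontrivial plane-wave deformations. We write $k=4\mathcal N$ for $d=4$, and $k=8(\mathcal N_++\mathcal N_-)$ for $d=6$.

**Theorem C.** *Exactly one of the following holds.*

**(i) Off shell:** *$d=3$ or $k\le16$. Then $\operatorname{supp}\mathsf W=V$, and the rank of $\mathsf W$ is as follows.*

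| $d=3$ | $d=4$ | $d\ge5,\ k=8$ | $d\geq5,\ k=16$ |
|---|---|---|---|
| $2^{k/2+1}$ | $4^{\mathcal N}(5-\mathcal N)$ | $16(d-1)$ | $256$ |

**(ii) On shell:** *$k>16$, and either $d=4$, or $d=6$ with $\mathcal N_\pm\le2$, or $d\notin\{3,4,6\}$ with $k\le32$. Then $\operatorname{supp}\mathsf W$ is the null cone. If moreover $d\ge5$ and $k=32$, the plane-wave deformations at each nonzero null momentum form a space of dimension $256$.*

**(iii) Finite:** *all remaining cases, which include every $d\ge12$. Then $H^1(\mathrm{Conf}(\mathfrak n))$ is finite-dimensional.*

*In cases (i) and (ii), $H^1(\mathrm{Conf}(\mathfrak n))$ is infinite-dimensional.*

So the thresholds of 16 and 32 supercharges follow from the geometry of the distribution, with no assumption on spin or unitarity. The ranks in (i) reproduce the familiar Weyl multiplet counts, for example $8+8$, $24+24$, $64+64$ and $128+128$ in four dimensions. There is also a nonlinear consequence.

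**Corollary D.** *In case (iii) there is an integer $r$, depending only on $\mathfrak n$, such that two germs of holomorphic superspaces whose adapted coframes have the same $r$-jet are formally isomorphic.*

Results 1–3 of [HRSW] also apply to non-spinorial brackets $\gamma$. I make no claim about those.

## 2. The module $M$ and the quadric

For $v\in V$ put $\gamma_v=(v,\gamma(\cdot,\cdot))$. Given a null vector $u\ne0$, choose a null $\bar u$ with $(u,\bar u)=1$ and put $V'=\langle u,\bar u\rangle^\perp$. Let $h_u\in\mathfrak{so}(V)$ act by $1,0,-1$ on $u,V',\bar u$. Its eigenspaces $\Sigma_\pm\subset\Sigma$ have eigenvalues $\pm\frac12$ and dimension $k/2$.

**Lemma 1.** *If $v$ is not null, $\gamma_v$ is nondegenerate. If $u\neq0$ is null, then $\ker\gamma_u=\Sigma_+=\mathcal S_u$, and $\gamma(s,s)=q(s)u$ on $\mathcal S_u$ for a nondegenerate quadratic form $q$.*

*Proof.* The tensor product of $V$ with an irreducible spinor module is the sum of the Cartan product and one spinor module. So the map $V\otimes\Sigma\to\Sigma^*$ given by $\gamma$ is Clifford multiplication $V\otimes\Sigma\to\tilde\Sigma$ followed by a linear map $\tilde\Sigma\to\Sigma^*$. Here $\tilde\Sigma$ is $\Sigma$ with chiralities reversed. The second map is onto by nondegeneracy, hence bijective. Thus $\ker\gamma_v$ is the kernel of Clifford multiplication by $v$.

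Equivariance under $h_u$ gives $\gamma(\Sigma_+,\Sigma_+)\subset\mathbb Cu$. The form $q=\gamma_{\bar u}|_{\Sigma_+}$ is nondegenerate because $\ker\gamma_{\bar u}=\Sigma_-$. ∎

In particular the algebraic group $\operatorname{Aut}(\mathfrak n)$ preserves the null cone. Modulo adding multiples of $E$ to $\lambda$, two adapted coframes differ by a map to this group. This gives the conformal structure on $D^\perp$.

We regard $q$ as a section of $S^2\mathcal S^*(-1)$, and put
$$\mathcal B=\operatorname{Sym}\mathcal S^*/(q),\qquad P^{(t)}=\bigoplus_{j\ge0}H^0(Q,S^j\mathcal S^*(t)).$$

We use Bott's theorem [B] in the following form. An irreducible homogeneous bundle on $Q$ has a weight $(a;\nu_1,\dots,\nu_n)$, where $h_u$ acts on the fibre at $[u]$ by $-a$, and $\nu$ is dominant for $\mathfrak{so}(V')$. Put $\delta=\frac{d-2}2$ and $\rho=(\delta,\delta-1,\dots,\delta-n)$. The cohomology of the bundle is either zero or an irreducible module in a single degree. That degree is the number of roots among $e_0\pm e_i$, and $e_0$ if $d$ is odd, which are negative on $(a;\nu)+\rho$. A dominant weight gives nonzero $H^0$.

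Since $h_u$ acts by a scalar on the fibres of $\mathcal S$ and $\xi$, all tensor constructions in these bundles are sums of irreducible bundles. If $\mathcal E$ is a sum of irreducible bundles with dominant weights, then
$$V\otimes H^0(\mathcal E)\to H^0(\mathcal E(1))\ \text{ is onto.}\tag{1}$$
Indeed, on each summand it is a nonzero map to an irreducible module.

**Lemma 2.** *Let $t\ge0$.*

*(a) The summands of $S^j\mathcal S^*(t)$ have dominant weights.*

*(b) $H^j(\wedge^m\xi(t))=0$ whenever $j\ge1$ and $m\le t+j$.*

*Proof.* In (a) we have $a=t+j/2\ge|\nu_i|$.

In (b) we have $a=t-m/2$ and $|\nu_i|\le m/2$. Suppose a summand has cohomology in degree $j\ge1$. If $a+\delta<0$, then $m>2t+d-2\ge t+j$. If $a+\delta\ge0$, then $e_0$ is not negative. For each $i$ at most one of $e_0\pm e_i$ is negative, and only if $|\nu_i|>a+i$, which forces $i<m-t$. Hence $j<m-t$. ∎

For a graded $R$-module $P$, the group $\operatorname{Tor}^R_{m-j}(P,\mathbb C)_m$ is the cohomology of the Koszul complex at $\wedge^{m-j}\Sigma^*\otimes P_j$. The next argument is the Kempf–Lascoux–Weyman method [We, Ch. 5].

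**Proposition 3.**

*(a) For $t\ge 0$, $\operatorname{Tor}^R_{m-j}(P^{(t)},\mathbb C)_m=H^j(\wedge^m\xi(t))$.*

*(b) For $t\ge1$, $P^{(t)}$ is the part of degree $t$ in $u$ of the ring $\mathbb C[\lambda,u]/\big((u,u),\ \gamma_u(s,\lambda):s\in\Sigma\big)$.*

*(c) There is an exact sequence $0\to P^{(2)}\xrightarrow{q}P^{(1)}\to M\to0$. Moreover $M_j=H^0(\mathcal B_j(1))$ and $H^{>0}(\mathcal B_j(1))=0$.*

*Proof.* (a) Twist the exact complex
$$0\to\wedge^m\xi\to\wedge^m\Sigma^*\otimes\mathcal O\to\wedge^{m-1}\Sigma^*\otimes\mathcal S^*\to\dots\to S^m\mathcal S^*\to0$$
by $\mathcal O(t)$. By Lemma 2(a) the result is an acyclic resolution of $\wedge^m\xi(t)$. Its global sections form the Koszul complex of $P^{(t)}$.

(b) By (a) and Lemma 2(b), $\operatorname{Tor}_0=H^0(\mathcal O(t))$ and $\operatorname{Tor}_1=H^0(\xi(t))$. So $P^{(t)}$ is generated by $H^0(\mathcal O(t))$, with the linear relations $H^0(\xi(t))$.

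By Lemma 1, $s\mapsto\gamma_u(s,\lambda)$ identifies $(\Sigma\otimes\mathcal O)/\mathcal S$ with $\xi(1)$. Each irreducible summand of $\Sigma$ contributes one irreducible bundle with dominant weight, so $H^0(\xi(1))=\Sigma$. Now apply (1).

(c) By (b), $M=P^{(1)}/IP^{(1)}$. On $\mathcal S$ we have $\gamma^a(\lambda,\lambda)=qu^a$, so (1) gives $IP^{(1)}=qP^{(2)}$. The remaining claims follow from Lemma 2(a) and the exact sequence
$$0\to S^{j-2}\mathcal S^*(2)\xrightarrow{q}S^j\mathcal S^*(1)\to\mathcal B_j(1)\to0.\qquad∎$$

**Proof of Theorem B.** Take the long exact Tor sequence of (c), in which $q$ has degree two, and apply (a). The vanishing follows from $\dim Q=d-2$ and $\operatorname{rank}\xi=k/2$. ∎

For example, let $d=3$ and $\Sigma=\mathbb C^2\otimes U$. The outer maps in Theorem B vanish because $Q=\mathbb P^1$. Hence, for any amount of supersymmetry,
$$\mu^i_m\cong\big(\wedge^mU\otimes H^i(\mathcal O_{\mathbb P^1}(2-m))\big)\oplus\big(\wedge^{m-2}U\otimes H^{i-1}(\mathcal O_{\mathbb P^1}(6-m))\big).$$
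For $d\ge4$ I do not compute the outer maps. They are not needed below.

## 3. Proof of Theorem A

### 3.1 A homological lemma

**Lemma 4.** *Let $(\mathcal T,\partial)$ be an acyclic complex of sheaves, and let $\mathcal T'\subset\mathcal T$ be a graded subsheaf. Put*
$$\mathcal L=\mathcal T'\cap\partial^{-1}\mathcal T',\qquad \mathcal M=\big(\mathcal T/(\mathcal T'+\partial\mathcal T')\big)[-1].$$
*Then $\mathcal L\cong\mathcal M$ in the derived category, naturally in the pair $(\mathcal T,\mathcal T')$.*

*Proof.* Give $\mathcal T'\oplus\mathcal T'[-1]$ the acyclic differential $(a,b)\mapsto(0,a)$. The chain map $(a,b)\mapsto a+\partial b$ fits into a natural exact sequence
$$0\to\mathcal L[-1]\to\mathcal T'\oplus\mathcal T'[-1]\to\mathcal T\to\mathcal M[1]\to0.$$
Both middle terms are acyclic. ∎

In our applications $\mathcal T$ is a dg module over a de Rham algebra $\Omega$, and $\mathcal T'$ is the kernel of an $\Omega$-linear surjection $\ell:\mathcal T\to\mathcal U$ of degree one. Then $\mathcal M=\mathcal U/\ell\partial\mathcal T'$, and this is a dg $\Omega$-module.

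For a distribution $H$ on $Z$, take $\mathcal T_H=\operatorname{Der}(\Omega_Z,A_H)$ and $\partial=[\mathrm d,-]$. A derivation $\Delta$ is freely specified by the values of $\Delta$ and $\partial\Delta$ on local coordinates. In these terms $\partial(a,b)=(b,0)$, so $\mathcal T_H$ is acyclic.

Let $\ell:\mathcal T_H\to A_H\otimes T_Z/H$ be restriction to $H^\perp$. A derivation lies in $\mathcal L$ exactly when it kills $H^\perp$ and $\mathrm dH^\perp$. So $\mathcal L=\mathrm{Conf}(Z,H)$. Write $\mathcal M_H$ for the corresponding complex $\mathcal M$.

**Lemma 5.** *Let $(\epsilon^a,\zeta^\alpha)$ be a coframe in which the $\epsilon^a$ span $H^\perp$. Suppose $\mathrm d\epsilon^a\equiv c^a(\zeta)\pmod\epsilon$, where the $c^a$ are quadratic with constant coefficients. Then $\mathcal M_H$ is the quotient of $A_H\otimes T_Z/H$ by the submodule generated by the vectors $(\partial c^a/\partial\zeta^\alpha)_a$.*

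*Proof.* For $\Delta\in\mathcal T'_H$ we have $\ell\partial\Delta=\pm(\Delta\,\mathrm d\epsilon^a)_a$, which is $A_H$-linear in $\Delta$ up to sign. The module $\mathcal T_H'$ is generated by the $\partial/\partial\zeta^\alpha$ and by the derivations of $\Omega_Z=\mathcal O_Z[\epsilon,\zeta]$ that act only on coefficients. The former give the stated vectors. The latter send $\mathrm d\epsilon^a$ into the ideal $(\epsilon)$. ∎

In particular $\mathcal M_D=\mathcal O_X\otimes M$ in an adapted coframe. On flat space this recovers result 2 of [HRSW].

### 3.2 Super light rays

Work locally on $X$ in an adapted coframe, so that $F=X\times Q$. Fix a null vector $u_0$, the associated spaces $V'$ and $\Sigma_\pm$, and a basis $e_i$ of $V'$. Choose a local holomorphic map $g:Q\to\operatorname{Spin}(V)$ with $g([u])u_0\in\mathbb Cu$. Write
$$g^{-1}E=E^-u_0+E^ie_i+E^+\bar u_0,\qquad g^{-1}\lambda=\lambda'+\lambda'',$$
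with $\lambda'$ valued in $\Sigma_-$ and $\lambda''$ in $\Sigma_+$. Then $E^+=(gu_0,E)$ defines $\mathcal H$.

**Lemma 6.** *After adding a multiple of $E^-$ to $\lambda'$, there are one-forms $\eta_i$ that complete these forms to a coframe of $F$ and satisfy*
$$\mathrm dE^+\equiv\gamma_{u_0}(\lambda',\lambda')+\eta_iE^i\pmod{E^+}.$$

*Proof.* The forms $\eta_i=(g^{-1}\mathrm dg\,u_0,e_i)$ are a coframe of $Q$, and $(g^{-1}\mathrm dg\,u_0,u_0)=0$. Therefore
$$\mathrm dE^+\equiv\gamma_{u_0}(\lambda',\lambda')+(\eta_i+\tau_i)E^i+\tau E^-\pmod{E^+},$$
where $\tau_i$ and $\tau$ are combinations of the $E$'s and $\lambda$'s.

Absorb $\tau_i$ and the $E^i$-components of $\tau$ into $\eta_i$. Remove the $\lambda'$-component of $\tau$ by completing the square. This is possible because $\gamma_{u_0}$ is nondegenerate on $\Sigma_-$ and $(E^-)^2=0$. We may now assume that $\tau$ is a combination of the $\lambda''$.

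Let $\mathcal I$ be the ideal generated by all coframe elements other than the $\lambda''$. Then $\mathrm dE^+\in\mathcal I$. Each term of $\mathrm dE^+$ other than $\tau E^-$ lies in $\mathcal I^2$ or is a multiple of $E^+$, so its differential lies in $\mathcal I$. Hence
$$0=\mathrm d^2E^+\equiv\pm\tau\,\mathrm dE^-\equiv\pm\tau\,q(\lambda'')\pmod{\mathcal I}.$$
The nonzero complex polynomial $q$ is not a zero divisor in $\Omega_F/\mathcal I=\mathcal O_F[\lambda'']$. So $\tau=0$. ∎

It follows that $\mathcal K$ is the annihilator of $E^+,E^i,\eta_i,\lambda'$, and so has rank $1|\frac k2$. It is involutive by the Jacobi identity. Let $\Omega_{\mathcal K}=\Omega_F/(\mathcal K^\perp)$, which is locally $\mathcal O_F[\lambda'',E^-]$. Since $T_F/\mathcal H=\mathcal O(1)$, Lemma 5 gives
$$\mathcal M_{\mathcal H}=\Omega_{\mathcal K}(1).$$

On $\mathcal K$ we have $E^a=\varepsilon u^a$ for a nowhere vanishing $\mathcal O(-1)$-valued one-form $\varepsilon$. Modulo $\varepsilon$, the form $\lambda$ takes values in $\mathcal S$. So there is an exact sequence of graded sheaves on $X\times Q$:
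$$0\to\mathcal O_F\otimes\operatorname{Sym}\mathcal S^*(2)\xrightarrow{\ \varepsilon\ }\mathcal M_{\mathcal H}\to\mathcal O_F\otimes\operatorname{Sym}\mathcal S^*(1)\to0.$$

For a holomorphic bundle $\mathcal E$ on $Q$ we have $R^i\pi_*(\mathcal O_F\otimes\mathcal E)=\mathcal O_X\otimes H^i(Q,\mathcal E)$. This holds in both categories, by the fibrewise Dolbeault resolution and Hodge theory on $Q$. By Lemma 2(a), the terms of $\mathcal M_{\mathcal H}$ are therefore $\pi_*$-acyclic, and the following sequence is exact:
$$0\to\mathcal O_X\otimes P^{(2)}\xrightarrow{\ \varepsilon\ }\pi_*\mathcal M_{\mathcal H}\to\mathcal O_X\otimes P^{(1)}\to0.\tag{2}$$

### 3.3 The algebra $\mathcal G$

An adapted coframe gives fibre coordinates $u_a$ on $D^\perp$. The fibrewise polynomial forms on $D^\perp$ are $\Omega_X[u,\mathrm du]$, and the tautological form is $\Theta=u_aE^a$. Put $\mathfrak{co}(V)=\mathfrak{so}(V)\oplus\mathbb C$.

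Let $\mathcal T$ be the sheaf of derivations $\Delta$ of $\Omega_X[u,\mathrm du]$ such that
$$\Delta\Omega_X\subset\Omega_X,\qquad \Delta u\in(\Omega_X\otimes\mathfrak{co}(V))u,\qquad[\mathrm d,\Delta]u\in(\Omega_X\otimes\mathfrak{co}(V))u.$$
These conditions are invariant under conformal changes of frame. They are preserved by $\partial=[\mathrm d,-]$, by commutators, and by multiplication by $\Omega_X$.

An element $\Delta$ is freely specified by the restrictions of $\Delta$ and $\partial\Delta$ to functions. These are two sections of $\Omega_X\otimes(T_X\oplus\mathfrak{co}(V))$. So $\mathcal T$ is acyclic, as before.

Identify $T_X/D$ with the linear functions in $u$, and define
$$\ell:\mathcal T\to\Omega_X\otimes T_X/D,\qquad\ell\Delta=\Delta\Theta.$$
This map is onto, since contraction with the vector field dual to $E^a$ is sent to $u_a$. Lemma 4 now applies to the dg Lie superalgebra
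$$\mathcal G=\{\Delta\in\mathcal T:\ \Delta\Theta=0=\Delta\,\mathrm d\Theta\}.$$
Let $\mathcal M$ be the corresponding quotient of $\Omega_X\otimes T_X/D$.

Elements of $\mathcal T$ act on $\Omega_X$. They also act on $\Omega_F$, because the vector fields in $\mathfrak{co}(V)$ are tangent to the null cone and commute with scaling. Both actions respect brackets and differentials. Moreover
$$\Delta\Theta\equiv u_a\,\Delta E^a\pmod E,\qquad\Delta(\Theta/u_b)\equiv(\Delta\Theta)/u_b\pmod\Theta,$$
and $\Theta/u_b$ generates $\mathcal H^\perp$ where $u_b\neq0$. So the chain maps $\mathcal T\to\mathcal T_D$ and $\pi^{-1}\mathcal T\to\mathcal T_{\mathcal H}$ are compatible with the maps $\ell$. They restrict to morphisms of dg Lie superalgebras
$$\mathcal G\to\mathrm{Conf}(X,D),\qquad\pi^{-1}\mathcal G\to\mathrm{Conf}(F,\mathcal H).$$

By naturality in Lemma 4, it remains to prove that the two restriction maps
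$$\mathcal M\to\pi_*\mathcal M_{\mathcal H}\simeq R\pi_*\mathcal M_{\mathcal H},\qquad\mathcal M\to\mathcal M_D$$
are quasi-isomorphisms.

**The first map is an isomorphism.** For $\beta\in\mathfrak{co}(V)$, let $\iota_\beta$ be the derivation that kills $\Omega_X$ and $u$ and sends $\mathrm du$ to $\beta u$. For $s\in\Sigma$, let $\iota_s=s^\alpha\partial/\partial\lambda^\alpha$. Both lie in $\ker\ell$. Applying them to $\mathrm d\Theta$ gives the following relations in $\mathcal M$:
$$(\beta u)_aE^a=0,\qquad\gamma_u(s,\lambda)\in\mathcal J:=\textstyle\sum_aE^a\mathcal M.$$

The first relation says that $u^aE^b$ is symmetric and trace-free. Then $u^aE^bE^c$ is symmetric in $a,b$ and antisymmetric in $b,c$, hence zero. So $E^c\mathcal J=0$, and in particular $E^c\gamma_u(s,\lambda)=0$. By Proposition 3(b) we obtain surjections
$$\mathcal O_X\otimes P^{(1)}\twoheadrightarrow\mathcal M/\mathcal J,\qquad\mathcal O_X\otimes P^{(2)}\twoheadrightarrow\mathcal J,$$
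where the second sends $u^au^b$ to $u^aE^b$.

Compose these with the maps to the outer terms of (2). Both composites are the identity. So both surjections are bijective, and $\mathcal M\cong\pi_*\mathcal M_{\mathcal H}$ by the five lemma.

**The second map is a quasi-isomorphism.** It is onto $\mathcal O_X\otimes M$. Its kernel $\mathcal Z$ contains $\mathcal J$, and $\mathcal Z/\mathcal J=\mathcal O_X\otimes qP^{(2)}$ by Proposition 3(c).

Up to sign, the differential of $\mathcal M$ sends $E^ay$ to $\gamma^a(\lambda,\lambda)y=qu^ay$ modulo $\mathcal J$. So the induced map $\mathcal J\to\mathcal Z/\mathcal J$ is multiplication by $q$, which is bijective. Hence $\mathcal Z=\mathcal J\oplus\mathrm d\mathcal J$ with $\mathrm d$ injective on $\mathcal J$. Thus $\mathcal Z$ is acyclic.

This proves the first assertion of Theorem A.

### 3.4 The holomorphic case

The complex $\mathcal M_{\mathcal H}=\Omega_{\mathcal K}(1)$ is a dg $\Omega_{\mathcal K}$-module. It is therefore the leafwise de Rham complex of a flat partial connection on $\mathcal O(1)$. By the holomorphic Frobenius theorem and Poincaré lemma, it is exact outside degree zero. By Lemma 4, so is $\mathcal L=\mathrm{Conf}(F,\mathcal H)$.

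The closed elements of $\mathcal L$ of degree zero are the Lie derivatives along vector fields preserving $\mathcal H$. The elements of degree $-1$ are the contractions with sections of $\mathcal K$. So
$$\mathcal L\leftarrow\tau_{\le0}\mathcal L\to\mathfrak{cont}$$
are quasi-isomorphisms of dg Lie superalgebras. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem C

### 4.1 Plane waves

On flat space, the generators of $\mathcal M_D$ are the classes of the $\partial/\partial E^a$. They are closed, because $[\mathrm d,\partial/\partial E^a]$ is the Lie derivative along $\partial/\partial x^a$, which kills $E$. Put $\Lambda=\wedge\Sigma^*=\mathbb C[\theta]$. Then $\mathrm{Conf}(\mathfrak n)\simeq\mathcal F\otimes_{\mathbb D}\mathsf C$, where
$$\mathsf C^i=\mathbb D\otimes\Lambda\otimes M_i,\qquad\mathrm d=\lambda^\alpha\Big(\frac{\partial}{\partial\theta^\alpha}-\gamma^a_{\alpha\beta}\theta^\beta\frac{\partial}{\partial x^a}\Big).$$
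Define $\mathsf W=H_1(\operatorname{Hom}_{\mathbb D}(\mathsf C,\mathbb D))$.

The $\mathbb D$-module $\mathbb C[[x]]=\operatorname{Hom}_{\mathbb C}(\mathbb D,\mathbb C)$ is injective. So is $C^\infty(\mathbb R^d)$, by the Ehrenpreis–Malgrange theorem [Hö, §7.6]. Hence $H^1(\mathrm{Conf}(\mathfrak n))=\operatorname{Hom}_{\mathbb D}(\mathsf W,\mathcal F)$.

The fibre $\mathsf C_p$ at $p\in V$ is the complex of plane waves $e^{(p,x)}$. Its differential is $D(\lambda)$, where the operators
$$D(s)=\partial_s-\gamma_p(s,\theta),\qquad D(s)^2=-\gamma_p(s,s),$$
act on $\Lambda$. They make $\Lambda$ a free module of rank one over the Clifford algebra of $(\Sigma,-\gamma_p)$. Indeed, ordered products of the $D(s)$ applied to the top monomial form a basis, by triangularity.

For $p\ne0$, let $Q_p\subset Q$ be the divisor of $f=(p,u)$. By Lemma 1, $\gamma_p|_{\mathcal S}=fq$, so $\mathcal S$ is $\gamma_p$-isotropic over $Q_p$. Let $\Lambda^{\mathcal S}\subset\Lambda\otimes\mathcal O_{Q_p}$ be the subsheaf killed by all $D(s)$ with $s\in\mathcal S$.

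**Proposition 7.** *For $p\neq0$, the sheaf $\Lambda^{\mathcal S}$ is locally free of rank $2^{k/2}$ on $Q_p$, and*
$$H^i(\mathsf C_p)\cong H^{i-1}\big(Q_p,\Lambda^{\mathcal S}(2)\big)\quad\text{for all } i.$$

*Proof.* By Proposition 3(c), $\mathsf C_p$ computes the hypercohomology of the complex $\mathcal C=\Lambda\otimes\mathcal B(1)$ on $Q$.

Locally, trivialize $\mathcal O(1)$ and choose a frame of $\mathcal S$ in which $q=\sum\lambda_i^2$. By the Poincaré–Birkhoff–Witt theorem, $\Lambda\otimes\mathcal O$ is free of rank $2^{k/2}$ over the Clifford algebra of $(\mathcal S,-fq)$. The regular module of that algebra is $\mathcal O[\theta_i]$, with operators $\partial_i-f\theta_i$. So $\mathcal C$ is locally a sum of $2^{k/2}$ copies of the complex
$$\mathcal O[\theta_i,\lambda_i]/(q),\qquad\mathrm d=\textstyle\sum\lambda_i\partial_i-f\sigma,\qquad\sigma=\sum\lambda_i\theta_i.$$

This contains the subcomplex $\mathcal O\cdot1\xrightarrow{-f}\mathcal O\cdot\sigma$, and the inclusion is a quasi-isomorphism. To see this, filter by total degree in $(\theta,\lambda)$. The filtration is finite in each cohomological degree. The associated graded complex is the Koszul complex of a hypersurface, whose cohomology has basis $1,\sigma$.

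Thus $\mathcal C$ has a single cohomology sheaf, which lies in degree one and is killed by $f$. The exact sequence
$$0\to\mathcal C\xrightarrow{f}\mathcal C(1)\to\mathcal C(1)|_{Q_p}\to0$$
identifies it with the degree-zero cohomology sheaf of $\mathcal C(1)|_{Q_p}$, which is $\Lambda^{\mathcal S}(2)$. The local description shows that it is locally free of the stated rank. ∎

In particular $H^0(\mathsf C_p)=0$. So near $p\ne0$ the map $\mathsf C^0\to\mathsf C^1$ is split injective and can be cancelled. After this cancellation $\mathsf W$ is a cokernel, and cokernels commute with passage to fibres. Therefore
$$(\mathsf W\otimes\mathbb C_p)^*\cong H^1(\mathsf C_p)\cong H^0(Q_p,\Lambda^{\mathcal S}(2))\qquad(p\ne0).\tag{3}$$

We use a classical fact about pure spinors [Ch]. Consider a nondegenerate quadratic space of dimension $2n$. Its regular Clifford module is a sum of $2^n$ irreducible modules. A family $\mathcal E$ of maximal isotropic subspaces annihilates a line bundle $L$ in the irreducible module, and $L^{2}\cong\det\mathcal E$.

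### 4.2 Non-null momentum

Here $Q_p$ is a smooth quadric of dimension $d-3$, the form $\gamma_p$ is nondegenerate, and $\mathcal S$ is maximal isotropic. So $\Lambda^{\mathcal S}\cong L^{\oplus2^{k/2}}$ with $L^2\cong\det\mathcal S$. The form $q$ gives $\mathcal S\cong\mathcal S^*(-1)$, hence $L^4\cong\mathcal O(-k/2)$. The Picard group of a smooth quadric is torsion-free. Therefore
$$H^i(\mathsf C_p)\cong H^{i-1}\big(Q_p,\ \mathcal O(2-\tfrac k8)\big)^{\oplus2^{k/2}}.\tag{4}$$

For $d=3$, $Q_p$ consists of two points. For $d=4$ it is a conic, and the line bundle in (4) is $\mathcal O_{\mathbb P^1}(4-\mathcal N)$. For $d\ge5$, $k$ is divisible by $8$, and $h^0(Q_p,\mathcal O(1))=d-1$.

Thus $H^1(\mathsf C_p)\ne0$ exactly when $d=3$ or $k\le16$, and its dimension is then the one listed in (i). By (3), this proves (i). In all other cases $\operatorname{supp}\mathsf W$ lies in the null cone.

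### 4.3 Null momentum

Let $p\ne0$ be null and $d\ge4$. Use the spaces $V'$ and $\Sigma_\pm$ attached to $p$. The form $\gamma_p$ has kernel $\Sigma_+$ and is nondegenerate on $\Sigma_-$. The variety $Q_p$ consists of the points $[w+cp]$ with $w\in V'$ null. It is the cone over the quadric $Q'\subset\mathbb PV'$, with vertex $[p]$.

For null $w\neq0$ in $V'$, the form $\gamma_w$ has rank $k/2$ and only pairs $\Sigma_+$ with $\Sigma_-$. So the spaces $\mathcal S^\pm_w=\mathcal S_w\cap\Sigma_\pm$ have dimension $k/4$. Since $(p,w)=0$, the space $\mathcal S^-_w$ is maximal isotropic in $(\Sigma_-,\gamma_p)$.

Let $u=w+cp$. Pairing with $\Sigma_+$ shows that $\mathcal S_u=\ker(\gamma_w+c\gamma_p)$ projects into $\mathcal S_w^-$. The kernel of this projection is $\mathcal S^+_w$. Counting dimensions, we get an exact sequence
$$0\to\mathcal S^+_w\to\mathcal S_u\to\mathcal S^-_w\to0.\tag{5}$$
On $\Lambda=\wedge\Sigma_-^*\otimes\wedge\Sigma_+^*$ we have $D(s_-+s_+)=D(s_-)+\partial_{s_+}$, where $D(s_-)$ acts on the first factor.

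**The case $d=4$.** Here $Q_p$ is the union of two lines $\mathbb P\langle p,w_1\rangle$ and $\mathbb P\langle p,w_2\rangle$. Choose a nonzero $y\in\wedge\Sigma_-^*$ killed by $D(\mathcal S^-_{w_1})$. By (5), $y$ is killed by $D(\mathcal S_u)$ along the first line. The function $(w_2,u)$ vanishes on the second line but not on the first. So $(w_2,u)^2y$ is a nonzero section of $\Lambda^{\mathcal S}(2)$. Hence $H^1(\mathsf C_p)\ne0$ for every $\mathcal N$.

**The case $d\ge5$.** Now $Q_p$ is normal of dimension at least two. So sections of a vector bundle on it can be computed away from the vertex. The projection $\varpi:Q_p\setminus[p]\to Q'$ is the total space of $\mathcal O(1)$. Working algebraically, we have $\varpi^*\mathcal O(1)=\mathcal O(1)$ and $\varpi_*\mathcal O=\bigoplus_{n\ge0}\mathcal O(-n)$.

Let $L'$ be the pure spinor line bundle of $\mathcal S^-$ on $Q'$. Let $\xi'\subset\Sigma_+^*\otimes\mathcal O_{Q'}$ be the annihilator of $\mathcal S^+$. Filter $\Lambda^{\mathcal S}$ by degree in $\wedge\Sigma_+^*$. By (5), the component of highest degree of a section is killed by $D(\mathcal S^-)$ and by contraction with $\mathcal S^+$. Therefore
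$$\operatorname{gr}_j\Lambda^{\mathcal S}\subset\varpi^*(L'\otimes\wedge^j\xi')^{\oplus2^{k/4}},$$
with equality for $j=0$. Taking sections gives
$$2^{k/4}\,h^0(L'(2))\ \le\ \dim H^1(\mathsf C_p)\ \le\ 2^{k/4}\sum_{j,n\ge0}h^0\big(L'(2-n)\otimes\wedge^j\xi'\big).\tag{6}$$
Each $\wedge^j\xi'(-n)$ is a subsheaf of a trivial bundle. Hence
$$H^1(\mathsf C_p)\ne0\iff H^0(Q',L'(2))\ne0.$$

It remains to compute $L'$.

* If $d\ne6$, then $\operatorname{Pic}Q'\cong\mathbb Z$. The element $h_w$ acts on $\det\mathcal S_w^-$ by $k/8$, and on the fibre of $\mathcal O(-1)$ by $1$. So $L'(2)$ is the rational multiple $2-k/16$ of the hyperplane class. It has sections exactly when $k\le32$.
* If $d=6$, then $Q'=\mathbb P^1\times\mathbb P^1$ and $\mathcal S^-=\mathcal O(-1,0)^{\oplus2\mathcal N_+}\oplus\mathcal O(0,-1)^{\oplus2\mathcal N_-}$. So $L'(2)=\mathcal O(2-\mathcal N_+,2-\mathcal N_-)$. It has sections exactly when $\mathcal N_\pm\le2$.

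By (3) and §4.2, $\operatorname{supp}\mathsf W$ is the null cone in case (ii), and is contained in $\{0\}$ in case (iii).

Suppose we are in case (ii) with $d\ge5$ and $k=32$. Then $L'(2)$ is trivial, and the terms of (6) with $n>0$ vanish. A section of $\wedge^j\xi'$ is a constant element of $\wedge^j\Sigma_+^*$ killed by contraction with every $\mathcal S^+_w$. These spaces span $\Sigma_+$, because their span is an $\mathfrak{so}(V')$-submodule meeting every irreducible summand. So the terms with $j>0$ vanish too, and (6) gives $\dim H^1(\mathsf C_p)=2^8$.

### 4.4 Conclusion

In case (iii), $\mathsf W$ is finitely generated and is killed by a power of the ideal $(\partial/\partial x)$. So all homomorphisms $\mathsf W\to\mathcal F$ take values in polynomials of bounded degree, and $H^1$ is finite-dimensional.

In cases (i) and (ii), infinitely many $p$ give nonzero homomorphisms $\mathsf W\to\mathbb Ce^{(p,x)}$. These are linearly independent. This proves Theorem C. ∎

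**Remark.** In (iii), "finite-dimensional" cannot be replaced by "zero". Give $x$ weight $2$ and $\theta,\lambda$ weight $1$, and consider the part of $\mathbb C[[x]]\otimes\Lambda\otimes M$ of total weight three. Its $x$-independent subcomplex has cohomology $\mu^\bullet_3$. The quotient has cohomology $V^*\otimes\Sigma$, in degree zero. By Theorem B,
$$\dim H^1(\mathrm{Conf}(\mathfrak n))\ge h^1(\wedge^3\xi(1))-dk.$$
Take $d\ge5$ odd and $\Sigma=\Sigma_0^{\oplus n}$. Then $\wedge^3\xi(1)$ contains $\binom n3$ copies of $\xi_0^{\otimes3}(1)$. The tensor square of the spin module of $\mathfrak{so}(V')$ contains $V'$, so each copy has a summand of weight $(-\frac12;\frac32,\frac12,\dots,\frac12)$. This summand has $H^1\ne0$ by Bott's theorem. Hence $\dim H^1(\mathrm{Conf}(\mathfrak n))$ is unbounded as $n$ grows.

## 5. Proof of Corollary D

Give $x$ weight $2$ and $\theta,\lambda$ weight $1$. Choose coordinates in which $E=\mathrm dx$ and $\lambda=\mathrm d\theta$ at the origin. The weight-two part of $E$ is then $\mathrm dx+c(\theta,\mathrm d\theta)$ for a constant bilinear map $c$. The structure equation says that the symmetric part of $c$ is $\gamma$. Its antisymmetric part is removed by adding a quadratic function of $\theta$ to $x$. This normalization depends only on the $1$-jet of the coframe.

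The coframe now identifies the completion of $A_D$ with $\hat A=\mathbb C[[x]]\otimes\Lambda\otimes R/I$. Its differential is the flat differential $\mathrm d_0$ plus terms of positive weight. By Theorem C(iii), $H^1(\operatorname{Der}\hat A,[\mathrm d_0,-])$ vanishes in all weights above some $w\ge0$.

Choose $r\geq1$ so large that coframes with the same $r$-jet give differentials $\mathrm d,\mathrm d'$ that agree through weight $w$. Let $e$ be the lowest term of $\mathrm d'-\mathrm d$, of weight $n>w$. The equation $\mathrm d'^2-\mathrm d^2=0$ gives $[\mathrm d_0,e]=0$. So $e=[\mathrm d_0,b]$ for an even derivation $b$ of degree zero and weight $n$. Then $\exp(b)\,\mathrm d'\exp(-b)$ agrees with $\mathrm d$ through weight $n$.

Iterating gives a convergent product of automorphisms, and hence an isomorphism $(\hat A,\mathrm d')\cong(\hat A,\mathrm d)$. Its degree-zero part is a formal change of coordinates. This carries one distribution to the other, because $D^\perp$ is the kernel of the map $\Omega^1\to A_D^1$ induced by the differential. ∎
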